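\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\ART}{\mathsf{ART}}
\newcommand{\PFC}{\mathsf{PFC}}
\newcommand{\IS}[1]{\mathsf{I}\Sigma^0_{#1}}
\newcommand{\BS}[1]{\mathsf{B}\Sigma^0_{#1}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Cod}{Cod}
\DeclareMathOperator{\slot}{sl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\title{Thin Sets, Provability, and Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

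\maketitle

\begin{abstract}
Patey and Yokoyama (2018) showed that Ramsey's Theorem for pairs and two colors is finitistically reducible. We determine the proof-theoretic strength of every principle $\RT^n_{k,\ell}$, which says that each $k$-coloring of $n$-element sets takes at most $\ell<k$ values on some infinite set. Let $F_{n-1}$ be the number of ways to order $n-1$ objects with ties allowed. If $\ell\geq F_{n-1}$ then $\RT^n_{k,\ell}$ is $\forall\Pi^0_3$-conservative over $\RCA$. If $\ell<F_{n-1}$ then its first-order part is all of Peano Arithmetic, with exactly three exceptions: $(n,\ell)=(3,2)$ has the strength of $\IS2$, and $(4,11)$ and $(4,12)$ have the strength of $\IS3$. This threshold lies far above the one for computability-theoretic strength.

We also axiomatize the first-order part of the achromatic Ramsey theorem $\forall n\,\exists\ell\,\forall k\,\RT^n_{k,\ell}$. It is given by a choice scheme that does not imply $\BS2$ and does not follow from any $\IS j$.
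\end{abstract}

\section{Introduction}

A theorem of second-order arithmetic can be strong because of the sets it produces, or because of what it proves about numbers. The first kind of strength is visible in $\omega$-models and is studied with computability theory, while the second appears only in models with nonstandard first-order parts. Dzhafarov, Hirschfeldt, and Reitzes~\cite{DHR} carried computability-theoretic reductions over to such models in order to tell the two apart, with Ramsey-theoretic principles as their test cases. In this paper we determine the proof-theoretic strength of Ramsey's Theorem in every exponent and with any number of colors allowed on the solution. We find that the two kinds of strength are governed by different thresholds. For background, see~\cite{Simpson} and~\cite{HP}.

\begin{defn}
We consider the following principles.
\begin{enumerate}
\item $\RT^n_{k,\ell}$: For every $f:[\mathbb N]^n\to k$ there is an infinite $H$ such that $f$ takes at most $\ell$ values on $[H]^n$.
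\item $\RT^n_{<\infty,\ell}$: $\forall k\,\RT^n_{k,\ell}$.
\item $\ART$ (the achromatic Ramsey theorem): $\forall n\,\exists\ell\,\RT^n_{<\infty,\ell}$.
\end{enumerate}
We omit $\ell$ when it is $1$.
\end{defn}

For $n\geq3$, the principle $\RT^n_2$ is equivalent to $\ACA$, by work of Jockusch~\cite{Jockusch} formalized in~\cite{Simpson}, so its first-order part is Peano Arithmetic. The case of pairs took much longer. Hirst~\cite{Hirst} showed that $\RT^2_2$ implies $\BS2$. Cholak, Jockusch, and Slaman~\cite{CJS} showed that it is $\Pi^1_1$-conservative over $\RCA+\IS2$, and Chong, Slaman, and Yang~\cite{CSY} that it does not imply $\IS2$. Patey and Yokoyama~\cite{PY} then proved that it is conservative over $\RCA$ for $\forall\Pi^0_3$ sentences, that is, for universal closures of $\Pi^0_3$ formulas. It is therefore \emph{finitistically reducible}: its $\Pi^0_2$ consequences are those of primitive recursive arithmetic. Conservation over $\RCA+\BS2$ was proved for $\forall\Pi^0_4$ sentences in~\cite{LPY}, and recently for all $\Pi^1_1$ sentences by Hwang (see~\cite{Patey}).

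The principles with $\ell>1$ are known as thin set theorems, and their strength is among the questions in~\cite{Montalban}. Wang~\cite{Wang} showed that they do not imply $\ACA$ when $\ell$ is large compared to $n$, and Dorais et al.~\cite{DDHMS} that they do when $\ell$ is small. Cholak and Patey~\cite{CP} found the exact computability-theoretic threshold: $\RT^n_{<\infty,\ell}$ admits cone avoidance if and only if $\ell$ is at least the Catalan number $C_{n-1}$. Much less is known about first-order consequences. Miyata and Yokoyama~\cite{MY} showed that $\RT^n_{<\infty,\ell}$ implies $\BS{n+1}$ for all standard $n$ and $\ell$. For $n\geq3$ and $\ell\geq C_{n-1}$, we know of no published upper bound on the proof-theoretic strength of $\RT^n_{k,\ell}$ better than that of $\ACA$.

\bigskip

Let $F_r$ be the $r$th Fubini number, which counts the \emph{weak orderings} (orderings with ties allowed) of $r$ objects.
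\[
\begin{array}{c|ccccc}
n&2&3&4&5&6\\\hline
C_{n-1}&1&2&5&14&42\\
F_{n-1}&1&3&13&75&541
\end{array}
\]
Our main result is that exactly four strengths occur.

\begin{thm}\label{main}
Let $n\geq2$ and $k>\ell\geq1$ be standard numbers.
\begin{enumerate}[\rm (1)]
\item If $\ell\geq F_{n-1}$ then $\WKL+\RT^n_{k,\ell}$ is $\forall\Pi^0_3$-conservative over $\RCA$. This remains true if all of these principles and $\ART$ are added at once.
\item If $(n,\ell)=(3,2)$ then $\RCA+\RT^n_{k,\ell}$ proves $\IS2$, and is $\forall\Pi^0_3$-conservative over $\RCA+\IS2$.
\item If $(n,\ell)$ is $(4,11)$ or $(4,12)$ then $\RCA+\RT^n_{k,\ell}$ proves $\IS3$, and is $\forall\Pi^0_3$-conservative over $\RCA+\IS3$.
\item In all other cases $\RCA+\RT^n_{k,\ell}$ proves $\IS j$ for every $j$, and its first-order part is Peano Arithmetic.
\end{enumerate}
\end{thm}

The case $n=2$ is the theorem of Patey and Yokoyama, of which we get a short new proof. For $n\geq5$, allowing one more color takes us directly from Peano Arithmetic to primitive recursive arithmetic. Part (4) also shows that principles such as $\RT^4_{6,5}$ have the same first-order part as $\ACA$, although by~\cite{CP} they cannot code any noncomputable set.

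Miyata and Yokoyama~\cite{MY} asked whether $\RT^{n+1}_{\ell+1,\ell}$ always implies $\RT^n_{<\infty,m}$ over $\RCA$ for some $m$. Since $\BS3$ is not finitistically reducible, their theorem and part (1) show that the answer is no whenever $n\geq2$ and $\ell\geq F_n$.

\begin{rem}
In~\cite{MY}, the implication from $\RT^3_{4,3}$ to $\RT^2_{<\infty}$ over $\RCA$ is quoted from~\cite[Proposition 5.7]{DDHMS}. Part (1) shows that it cannot hold as quoted, over $\RCA$ alone. The obstacle can be seen in the proof of Lemma~\ref{base}. When $\IS2$ fails, the finite coloring $\delta$ defined there has no infinite homogeneous set, although its triangles show only three order patterns to begin with.
\end{rem}

\bigskip

In $\ART$, the numbers $n$ and $\ell$ can be nonstandard. Here we can determine the entire first-order part.

\begin{defn}
The scheme $\PFC$ of \emph{piecewise finite choice} asserts the following for each arithmetic formula $\psi$, with parameters. If $\forall x\,\exists y\,\psi(x,y)$, then there is an $L$ such that every interval $[0,a]$ can be partitioned into at most $L$ finite sets, on each of which there is a finite function $g$ satisfying $\psi(x,g(x))$ for all $x$ in that set.
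\end{defn}

Finite objects are coded by numbers, so each instance of $\PFC$ is arithmetic. With $L=1$, the scheme would be equivalent to arithmetic induction.

\begin{thm}\label{art}
$\RCA+\ART$ proves $\PFC$, and $\WKL+\ART$ is $\Pi^1_1$-conservative over $\RCA+\PFC$. The first-order part of $\RCA+\ART$ is axiomatized by $\mathsf I\Sigma_1$ and the first-order instances of $\PFC$. Furthermore, $\WKL+\ART$ does not prove $\BS2$, and no $\RCA+\IS j$ proves $\PFC$.
\end{thm}

\bigskip

In Section~\ref{lowersec} we prove the lower bounds in Theorem~\ref{main}. Coloring a tuple by the pattern of its first differences goes back to the stepping-up arguments of~\cite{EHR}, and related patterns account for the Catalan numbers in~\cite{CP}. That a principle weaker than $\ACA$ can climb the whole induction hierarchy was seen, for a domination principle, in~\cite{HRSZ}.

In Section~\ref{treesec} we prove part (1), using the method of cuts of Kirby and Paris~\cite{KP} as in~\cite{PY}. Our trees are a variant of the large sets of Ketonen and Solovay~\cite{KS}, and Lemma~\ref{shape} extends to all exponents the grouping arguments for pairs in~\cite{PY,KY} (see also~\cite{LP}). In Section~\ref{artsec} we prove Theorem~\ref{art}, borrowing from~\cite{LPY} the idea of building a sentence into a notion of largeness. In Section~\ref{excsec} we prove the upper bounds in the three exceptional cases.

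\section{Unavoidable colors and induction}\label{lowersec}

For $(M,S)\vDash\RCA+\IS2$, let $S^+$ be the collection of $\Delta^0_2$-definable subsets of $M$. We use the following standard facts (see~\cite[Section I.2]{HP}). The structure $(M,S^+)$ is a model of $\RCA$. For $j\geq1$, it satisfies $\IS j$ if and only if $(M,S)$ satisfies $\IS{j+1}$. Every function in $S^+$ is the pointwise limit of a function in $S$.

\begin{defn}
Let $(M,S)\vDash\RCA$. A set $U\subseteq[M]^n$ in $S$ is \emph{unavoidable} if for all infinite $H_1,\dots,H_n\in S$ there are $x_1<\dots<x_n$ with each $x_t\in H_t$ and $\{x_1,\dots,x_n\}\in U$.
\end{defn}

If there are $\ell+1$ pairwise disjoint unavoidable subsets of $[M]^n$, then $\RT^n_{k,\ell}$ fails in $(M,S)$ for all $k>\ell$. We allow different sets $H_t$ because the inductive step needs them.

\begin{lem}\label{base}
If $(M,S)\vDash\RCA+\neg\IS2$, then there are $F_{n-1}$ pairwise disjoint unavoidable subsets of $[M]^n$.
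\end{lem}

\begin{proof}
Let $\varphi$ be a $\Sigma^0_2$ formula that holds of $0$, is preserved by successor, and fails of $b$. There is a sequence of sets $X_i$ in $S$ such that $\varphi(i)$ holds if and only if $X_i$ is bounded. Let $d(s)$ be the least $i<b$ with $s\in X_i$, or $b$ if there is none. Let $I$ be the set of $i$ such that $\{s:d(s)\leq i\}$ is bounded. Then $I$ contains $0$ and is closed under successor. For $x<y$ let
\[
\delta(x,y)=\min\{d(s):x\leq s<y\}.
\]
Fix $x$, and let $i$ be the least value of $d$ on $[x,\infty)$. Then $i=0$ or $i-1\in I$, so $i\in I$. Hence
\begin{equation}\label{far}
\delta(x,y)=i<\delta(y,z)\quad\text{for all sufficiently large $y$ and all $z>y$.}
\end{equation}

Classify the sets $\{x_1<\dots<x_n\}$ by the weak ordering of the $n-1$ numbers $\delta(x_t,x_{t+1})$. We show that each class is unavoidable. Fix $H_1,\dots,H_n$. A \emph{$0$-block} is an interval $[y,z]$ with $y<z$ that meets every $H_t$, and its \emph{profile} is $(\delta(y,z))$. An \emph{$(h+1)$-block} with profile $(i_0,\dots,i_{h+1})$ is a union of $h$-blocks $B_1<\dots<B_n$, all with profile $(i_0,\dots,i_h)$, such that $i_{h+1}<i_h$ and $\delta(x,y)=i_{h+1}$ whenever $x<y$ lie in different $B_p$. Note that $\delta(\min B,\max B)$ is the last entry of the profile of $B$.

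For each standard $h$, there are $h$-blocks beyond every number. This is clear for $h=0$, so assume it for $h$. By (\ref{far}) and $\IS1$, beyond every number and for every $N$ there are $h$-blocks $B_1<\dots<B_N$ such that
\[
\delta(\max B_{p-1},\min B_p)<\delta(\min B_p,\max B_p)
\]
for $1<p\leq N$. There are at most $(b+1)^{h+1}$ profiles. So if $N$ is large, the finite Ramsey theorem gives $n$ of these blocks with a common profile $(i_0,\dots,i_h)$ and a common value $i$ of $\delta(\max B_p,\min B_{p'})$ for $p<p'$. The displayed inequality gives $i<i_h$, so their union is an $(h+1)$-block.

Finally, let $p\leq n$ and $r_1,\dots,r_{p-1}\in\{1,\dots,h\}$. Every $h$-block contains $x_1<\dots<x_p$, each in any prescribed one of $H_1,\dots,H_n$, with $\delta(x_t,x_{t+1})=i_{r_t}$. This follows by induction on $h$: cut the sequence $r_1,\dots,r_{p-1}$ at the occurrences of $h$, and realize the pieces in successive $(h-1)$-blocks. With $h=n-1$ we obtain every weak ordering.
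\end{proof}

For the next three lemmas, let $j\geq2$ and $(M,S)\vDash\RCA+\IS j+\neg\IS{j+1}$. Choose $A\in S$ such that $\Sigma_{j+1}$-induction fails relative to $A$, and let $K=A'$. Then $K\in S^+$, but $K\notin S$ and $K'\notin S^+$, since either membership would give the induction that fails. Let $K_x$ be the stage $x$ approximation to $K$ in an enumeration that belongs to $S$. We identify sets with binary sequences and write $\prec$ for ``is an initial segment of''.

Each $K\res e$ is $M$-finite and is an initial segment of $K_x$ for all large $x$. Since $K\neq K_x$ for all $x$, it follows that for each infinite $Z\in S$,
\begin{equation}\label{enter}
\text{there are arbitrarily large $e\in K$ with $(K\res e)0\prec K_z$ for some $z\in Z$.}
\end{equation}

\begin{lem}\label{permit}
If $W$ is a set of strings that is $\Sigma^0_1$-definable in $(M,S)$, then there are arbitrarily large $e$ such that $K\res e\in W\leftrightarrow e\in K$.
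\end{lem}

\begin{proof}
Suppose there is no such $e\geq e_0$. Then a string $\sigma$ extending $K\res e_0$ is an initial segment of $K$ if and only if for each $e\in[e_0,|\sigma|)$, either $\sigma(e)=1$ and $e\in K$, or $\sigma(e)=0$ and $\sigma\res e\in W$. (For the ``if'' direction, consider the first place where $\sigma$ and $K$ differ.) This condition is $\Sigma^0_1$, so $K\in S$, a contradiction.
\end{proof}

Let $n\geq3$ and $r=n-1$, and let $w\in\{0,1\}^r$ have $w_r=1$. An $n$-element set is a \emph{comb of type $w$} if it can be listed as $y,z_1,\dots,z_r$ so that $K_{z_t}$ and $K_y$ first differ at a place $e_t$, where $e_1<\dots<e_r$ and $K_y(e_t)=w_t$. The listing and the type are unique, because $z_r<y$ is the pair with the longest agreement. The type also determines the numerical order of the listing: $z_t$ is less than all of $y,z_{t+1},\dots,z_r$ if $w_t=1$, and greater than all of them if $w_t=0$.

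\begin{lem}\label{comb}
If $(M,S^+)$ has $m$ pairwise disjoint unavoidable subsets of $[M]^{n-1}$, where $m$ is standard, then $(M,S)$ has $2^{n-2}m$ pairwise disjoint unavoidable sets of combs in $[M]^n$.
\end{lem}

\begin{proof}
Let $g\in S^+$ take the value $i$ on the $i$th given set for $i<m$, and the value $m$ elsewhere. Write $g=\lim_yg_y$ with the approximation in $S$. For each $w$ and $i<m$, consider the combs of type $w$ with $g_y(e_1,\dots,e_r)=i$. Suppose that this set is not unavoidable. Then there are infinite $Y,Z_1,\dots,Z_r\in S$ such that no such comb has $y\in Y$ and each $z_t\in Z_t$.

For $t\leq r$, an increasing sequence $\bar e=(e_1,\dots,e_t)$, and a string $\sigma$, let $Q(\bar e,\sigma)$ be the following $\Sigma^0_1$ statement. There are an increasing extension $(e_1,\dots,e_r)$ of $\bar e$, a $y\in Y$, and $z_u\in Z_u$ for $t<u\leq r$, such that $\sigma\prec K_y$ and $g_y(e_1,\dots,e_r)=i$, and for $t<u\leq r$ the sets $K_{z_u}$ and $K_y$ first differ at $e_u$, with $K_y(e_u)=w_u$.

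Say that $\bar e$ is \emph{rejected} if $Q(\bar e,K\res(e_t+1))$ fails, where we use the empty string if $t=0$. The set of rejected sequences is in $S^+$. The empty sequence is rejected by assumption. If $\bar e$ has length $r$ and is rejected, then $g(\bar e)\neq i$, as we see by taking $y$ large.

Let $\mathcal E$ be an $M$-finite set of rejected sequences of length $t<r$. We claim that there are arbitrarily large $e$ such that $\bar e^\frown e$ is rejected for all $\bar e\in\mathcal E$. Note first that if $\bar e\in\mathcal E$ and $e$ exceeds its entries, we cannot have both
\begin{equation}\label{both}
Q(\bar e^\frown e,(K\res e)w_{t+1})\quad\text{and}\quad(K\res e)(1-w_{t+1})\prec K_z\text{ for some }z\in Z_{t+1}.
\end{equation}
Otherwise we could take $z_{t+1}=z$, and $\bar e$ would not be rejected.

If $w_{t+1}=1$, then any large $e$ given by (\ref{enter}) for $Z_{t+1}$ proves the claim. If $w_{t+1}=0$, let $W$ be the set of $\sigma$ such that $Q(\bar e^\frown|\sigma|,\sigma0)$ holds for some $\bar e\in\mathcal E$, and take a large $e$ as in Lemma~\ref{permit}. If $e\in K$ then $K\res e\in W$, and any large $z\in Z_{t+1}$ gives (\ref{both}). So $e\notin K$ and $K\res e\notin W$, which proves the claim.

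Now work in $(M,S^+)$, and build infinite sets $E_1,\dots,E_r$ by primitive recursion, adding an element to each in turn. When it is the turn of $E_{t+1}$, let $\mathcal E$ consist of all rejected sequences of length $t$ from the numbers chosen so far, and add the least larger $e$ given by the claim. By induction on $t$, every increasing sequence in $E_1\times\dots\times E_t$ is rejected. So $g$ omits $i$ on the increasing sequences in $E_1\times\dots\times E_r$, contrary to unavoidability in $(M,S^+)$.
\end{proof}

For $x<y$ with $K_x\neq K_y$, let $\nu(x,y)$ be the longest common initial segment of $K_x$ and $K_y$. Say that $\{x_1<x_2<x_3<x_4\}$ is \emph{balanced} if $\nu(x_1,x_2)$ and $\nu(x_3,x_4)$ are defined and incomparable. These strings then extend $\sigma0$ and $\sigma1$, respectively, for a unique $\sigma$. A balanced set is not a comb.

\begin{lem}\label{balanced}
There are three pairwise disjoint unavoidable sets of balanced sets.
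\end{lem}

\begin{proof}
Let $V^\tau$ be the part of the jump enumerated with oracle $\tau$ in $|\tau|$ steps, so that $K'=\bigcup_eV^{K\res e}$. Let $\mu(e,\tau)=\min(V^\tau\setminus V^{\tau\res e})$, with $\min\emptyset=\infty$. Classify balanced sets by whether $\mu(|\sigma|,\nu(x_1,x_2))$ is equal to, less than, or greater than $\mu(|\sigma|,\nu(x_3,x_4))$.

Suppose that $H_1,\dots,H_4$ witness that one class is not unavoidable. Say that $\tau$ has \emph{kind $0$} at $(e,p)$ if $\mu(e,\tau)=p$, and \emph{kind $1$} if $\mu(e,\tau)>p$. Let $(\kappa_0,\kappa_1)$ be $(0,0)$, $(0,1)$, or $(1,0)$, according as the class is the first, second, or third. Let
\[
N_0=\{\nu(x,y):x\in H_1,\ y\in H_2\},\qquad N_1=\{\nu(x,y):x\in H_3,\ y\in H_4\}.
\]
By (\ref{enter}), both of these $\Sigma^0_1$ sets contain arbitrarily long initial segments of $K$. Our assumption gives the following.
\begin{quote}
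$(*)$ There are no $\sigma$ and $p$ such that, for both $i<2$, some $\tau_i\in N_i$ extends $\sigma i$ and has kind $\kappa_i$ at $(|\sigma|,p)$.
\end{quote}
Indeed, the witnesses for $\tau_0$ would be less than those for $\tau_1$, since $|\sigma|$ enters $K$ between them, so together they would form a balanced set in the class.

Let $W_p$ be the set of $\sigma$ such that some $\tau\in N_0$ extends $\sigma0$ and has kind $\kappa_0$ at $(|\sigma|,p)$. Given $p$ and $e_0$, use Lemma~\ref{permit} to find $e\geq e_0$ with $K\res e\in W_p\leftrightarrow e\in K$. Then find $e_1$ such that both $N_0$ and $N_1$ contain initial segments of $K$ with lengths in $(e,e_1]$. These searches define a function $(p,e_0)\mapsto e_1$ in $S^+$.

We claim that if $K'\cap[0,p)\subseteq V^{K\res e_0}$ then $K'\cap[0,p]\subseteq V^{K\res e_1}$. If not, then $p\in K'\setminus V^{K\res e_1}$. So the initial segments of $K$ with lengths in $(e,e_1]$ have kind $1$ at $(e,p)$, while all sufficiently long ones have kind $0$. Thus each $N_i$ contains an initial segment of $K$, longer than $e$, of kind $\kappa_i$. If $e\notin K$, the one in $N_0$ shows that $K\res e\in W_p$, contrary to the choice of $e$. So $e\in K$ and $K\res e\in W_p$. Together with the initial segment in $N_1$, this contradicts $(*)$.

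By primitive recursion and $\Pi^0_1$-induction in $(M,S^+)$, we obtain $h\in S^+$ with $K'\cap[0,p)\subseteq V^{K\res h(p)}$ for all $p$. Hence $K'\in S^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
Write $u_j(n)\geq m$ if every model of $\RCA+\IS j+\neg\IS{j+1}$ has $m$ pairwise disjoint unavoidable subsets of $[M]^n$. If $u_j(n)\geq\ell+1$, then $\RCA+\RT^n_{k,\ell}$ proves $\IS j\to\IS{j+1}$. Trivially $u_j(2)\geq1$. For $j\geq2$ and $n\geq3$, the lemmas above give
\[
u_1(n)\geq F_{n-1},\qquad u_j(n)\geq2^{n-2}u_{j-1}(n-1),\qquad u_j(4)\geq4u_{j-1}(3)+3.
\]
Thus $u_1(3)\geq3$, $u_1(4)\geq13$, and $u_2(4)\geq15$, which give the lower bounds in parts (2) and (3).

For all $j$ we have $u_j(3)\geq2$ and $u_j(4)\geq11$. So $u_j(5)\geq88>F_4$ for $j\geq2$. There are at most $2n-3$ ways to insert an object into a weak ordering of $n-2$ objects, so $F_{n-1}\leq2^{n-2}F_{n-2}$ for $n\geq6$. By induction on $n$, we have $u_j(n)\geq F_{n-1}$ for all $j$ and all $n\geq5$. Hence in each case of part (4) we obtain every $\IS j$. Conversely, $\RT^n_{k,\ell}$ is provable in $\ACA$, which is conservative over Peano Arithmetic.
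\end{proof}

\section{Wide trees and conservation}\label{treesec}

From now on, $(M,S)$ is a countable nonstandard model of $\RCA$, and ``finite'' means finite in the sense of $M$. The operations on finite trees below are primitive recursive, so they can be carried out in $M$.

\begin{defn}
A \emph{tree} is a nonempty finite set $T$ of numbers greater than $1$, with a rooted tree order $\preceq$, such that
\begin{enumerate}[(i)]
\item each \emph{cone} $T_v=\{u:v\preceq u\}$ is an interval of $(T,<)$ with least element $v$, and
\item if $u$ is a child of $v$, then $v$ has at most $u$ children.
\end{enumerate}
The words \emph{above} and \emph{below} refer to $\preceq$, and $\wedge$ denotes meets. If $u<v$ are incomparable, then $u$ is \emph{left of} $v$ and $v$ is \emph{right of} $u$. A node is \emph{inner} if it is not a leaf. A \emph{subtree} is a nonempty subset that is closed under meets and whose leaves are leaves of $T$. A \emph{pruning} is a subtree that is closed downward.
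\end{defn}

A subtree is again a tree, since distinct children of $v$ in the subtree lie above distinct children of $v$ in $T$.

Fix an increasing primitive recursive function $R$, with $R(a)\geq2^a$, that bounds Ramsey numbers as follows. If the subsets of size at most $a$ of a set of size $R(a)$ are colored with $a$ colors, then there is a subset of size $a$ on which the color depends only on size. Write $R^t$ for the $t$th iterate of $R$.

A tree is \emph{$t$-wide} if each inner node $v$ has at least $R^t(v)$ children, and \emph{wide} if it is $t$-wide for some nonstandard $t$. A quantity depending on $v$ is \emph{$v$-small} if it is at most $R^c(v)$ for a standard $c$ independent of $v$. Sums, products, and powers of $v$-small quantities are $v$-small.

A \emph{level tree} of height $m$ is a tree whose leaves all have depth $m$. For use in Section~\ref{artsec}, we allow some depths to be declared \emph{rigid}. Nodes at those depths must have exactly $L$ children, for a fixed $L$. They are exempt from the width requirement, and a pruning that keeps a rigid node must keep all of its children. If there are no rigid depths, we set $L=1$.

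The \emph{shape} of a set of leaves $x_1<\dots<x_p$ records the depths of the meets $x_i\wedge x_{i+1}$. It also records, for each $i$ and each rigid node below $x_i$, the position among its children of the child on the way to $x_i$. The nonempty sets of at most $n$ leaves have at most
\[
d=d(n,m,L)=n(mL^m)^n
\]
shapes. The \emph{parts} of a set of leaves above $v$ are its nonempty intersections with the cones of the children of $v$. The shape of the set determines the list of the shapes of its parts.

\begin{lem}\label{shape}
Let $T$ be a wide level tree of height $m$ whose root is at least $n$, $k$, $m$, and $L$. For every $k$-coloring of the sets of at most $n$ leaves, there is a wide pruning on which the color depends only on the shape.
\end{lem}

\begin{proof}
Let $T$ be $t$-wide with $t$ nonstandard, and let $E(v)=k^{2^{v^2(1+nd)}}$, which is $v$-small. We show the following by induction from the leaves to the root. Every coloring $g$ of the sets of at most $n$ leaves of $T_v$ with $E(v)$ colors depends only on the shape on some $(t-1)$-wide pruning of $T_v$. This is trivial if $v$ is a leaf.

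Let $u_1<\dots<u_r$ be the children of $v$. We prune their cones from last to first, and in each pruned cone we choose a representative of every shape that occurs there. Suppose we have treated $u_{i+1},\dots,u_r$. Let $P$ consist of the leaves of $T_v$ left of $u_i$, together with the elements of the representatives chosen so far. Since $r\leq u_i$, we have $|P|\leq u_i(1+nd)$. Color each set $s$ of at most $n$ leaves above $u_i$ by the list of the values $g(s\cup s')$ for $s'\subseteq P$, with entry $0$ if $|s\cup s'|>n$. As $v^2+u_i\leq u_i^2$, the number of colors is at most
\[
E(v)^{2^{u_i(1+nd)}}\leq E(u_i).
\]
Prune the cone of $u_i$ by the inductive hypothesis, and choose its representatives.

Now take a set $s$ of at most $n$ remaining leaves, and replace its parts, from last to first, by the representatives of their shapes. Each replacement preserves the value of $g$, because at that moment the rest of the set is contained in the corresponding $P$. So $g(s)$ depends only on the children whose cones meet $s$ and on the shapes of the parts of $s$.

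If $v$ is rigid, the shapes determine these children, and we are done. Otherwise, color each set of $p\leq n$ children by the table that gives the value of $g$ for each list of $p$ shapes, or records that the list does not occur. There are at most $(E(v)+1)^{d^n}$ tables. This number is $v$-small, and hence at most $R^{t-1}(v)$. By the choice of $R$, we can keep $R^{t-1}(v)$ children on which the table depends only on $p$.
\end{proof}

\begin{cor}\label{fubini}
Let $T$ be a wide level tree with no rigid depths, whose height is nonstandard and at most its root. Let $n$ and $k$ be standard. Every $k$-coloring of the $n$-element sets of leaves takes at most $F_{n-1}$ values on some subtree with the same properties.
\end{cor}

\begin{proof}
By Lemma~\ref{shape}, we may assume that the color is a function of the sequence of depths of the $n-1$ consecutive meets. By the finite Ramsey theorem, there is a set $D$ of depths of inner nodes, of nonstandard size, on which this function depends only on the weak ordering of the sequence. For each inner node whose depth is not in $D$, discard the cones of all but one of its children, and then delete the node itself. What remains is a wide level subtree of height $|D|$, all of whose meets had depths in $D$.
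\end{proof}

We now pass from trees to models. Let $T^0\supseteq T^1\supseteq\cdots$ be an external sequence of trees such that the leaves of each are leaves of the previous one. Let $J$ be the set of numbers less than the root of some $T^i$, and let $\Cod(M/J)$ consist of the intersections of $J$ with finite sets.

A \emph{step for} a finite set $E$ proceeds as follows. If $|E|\leq\min T^i$, choose a child $u$ of the root, other than the first, such that $[u,\max T^i_u]$ is disjoint from $E$, and take $T^{i+1}$ inside the cone of $u$. Such a child exists if $T^i$ is wide and its root is inner and not rigid.

\begin{lem}\label{cut}
Suppose that we take infinitely many steps for each finite $E$. Then $(J,\Cod(M/J))\vDash\WKL$, and the leaves of each $T^i$ that lie in $J$ are cofinal in $J$.
\end{lem}

\begin{proof}
Each step for $\emptyset$ puts a leaf between the old root and the new one. So $J$ is a cut in which the leaves of each $T^i$ are cofinal. We have $J\subseteq[0,\max T^i]$ for all $i$. Hence if $|E|\in J$, a late enough step for $E$ ensures that $E\cap J$ is bounded in $J$. A proper cut with this property is called semiregular, and its coded sets form a model of $\WKL$ by~\cite{KP} (see also~\cite[Section IX.3]{Simpson}).
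\end{proof}

Every $k$-coloring of $[J]^n$ in $\Cod(M/J)$ extends to a finite $k$-coloring of the $n$-element subsets of $[0,\max T^0]$. If this extension takes at most $\ell$ values on the leaves of some $T^i$, then these leaves give a solution in $\Cod(M/J)$. Since $M$ is countable, we can attend to each finite set and each finite coloring infinitely often.

\begin{proof}[Proof of part (1) of Theorem~\ref{main}]
Suppose that a $\forall\Pi^0_3$ sentence is not provable in $\RCA$. We may assume that it fails in $(M,S)$. So there are $A\in S$ and $a\in M$ such that $\forall y\,\exists z\,\theta(A,a,y,z)$, where $\theta$ is the negation of its bounded matrix. Choose an infinite $X\in S$ with $\min X>a$ such that, whenever $x<x'$ are in $X$,
\[
\forall y\leq x\,\exists z\leq x'\,\theta(A,a,y,z).
\]

For standard $h$ and $t$, the set $X$ contains $t$-wide level trees of height $h$ beyond every number. To go from $h$ to $h+1$, choose a root $v$ and use $\IS1$ to find $R^t(v)$ successive trees of height $h$ beyond $R^t(v)$. By overspill, $X$ contains a wide level tree $T^0$ of nonstandard height $m\leq\min T^0$.

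Build the sequence $T^i$ by interleaving three kinds of moves. We take steps for finite sets, passing to the cone of the chosen child. We apply Corollary~\ref{fubini} to colorings with standard $n$ and $k$. We apply Lemma~\ref{shape} to colorings whose $n$ and $k$ are at most the current root. All the trees remain wide and of nonstandard height.

Then $(J,\Cod(M/J))$ satisfies $\WKL$ and $\RT^n_{k,F_{n-1}}$ for all standard $n$ and $k$. It also satisfies $\ART$, with $\ell=d(n,m,1)$, which is in $J$ whenever $n$ is. Since $X\cap J$ is cofinal in $J$, this model satisfies $\forall y\,\exists z\,\theta(A\cap J,a,y,z)$. So the given sentence fails in it.
\end{proof}

Hwang's theorem does not extend to all of these principles. For example, $\RT^5_{76,75}$ is finitistically reducible, but it proves $\IS2\to\IS j$ for every $j$, since $u_j(5)\geq88$ for $j\geq2$.

\begin{q}
What is the full first-order part of $\RT^n_{k,\ell}$ when $n\geq3$ and $\ell\geq F_{n-1}$?
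\end{q}

\section{The achromatic Ramsey theorem}\label{artsec}

In this section we prove Theorem~\ref{art}.

\begin{prop}
$\RCA+\ART\vdash\PFC$.
\end{prop}

\begin{proof}
We argue in $\RCA+\ART$. For each $n$ there is an $\ell$ such that, for every finite coloring of the sequences of length $n$ and every infinite $H$, there is an infinite $G\subseteq H$ with at most $\ell$ colors on $G^n$. To see this, apply $\ART$ to the coloring of each $n$-element subset of $H$ by the list of colors of the $n^n$ sequences drawn from it.

Let $x$ be a tuple of variables, with $x\leq a$ understood coordinatewise. Call a formula $\varphi(x)$ \emph{coarse} if there are $n$, $N$, and a function $\tau(x,s)<N$, defined for $s\in\mathbb N^n$, with the following property. For every infinite $H$ and every $a$, there is an $s\in H^n$ such that for all $x,x'\leq a$,
\[
\tau(x,s)=\tau(x',s)\ \to\ (\varphi(x)\leftrightarrow\varphi(x')).
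\]
Bounded formulas are coarse, and so are negations of coarse formulas. It thus suffices to show that if $\varphi(x,y)$ is coarse, then $\exists y\,\varphi(x,y)$ is coarse and $\PFC$ holds for $\varphi$.

Let $n,N,\tau$ witness that $\varphi$ is coarse, and let $\ell$ be as above for sequences of length $n+1$. Define
\[
\rho(x,h,s)=\{\tau(x,y,s):y\leq h\},\qquad
\tau^*(x,(h_i,s_i)_{i<\ell})=(\rho(x,h_i,s_i))_{i<\ell}.
\]
Then $\tau^*$ takes at most $L=2^{N\ell}$ values.

Given $H$ and $a$, color $(h,s)$ by the function $x\mapsto\rho(x,h,s)$ on the tuples $x\leq a$. Take an infinite $G\subseteq H$ with at most $\ell$ colors. By bounded $\Sigma^0_1$-comprehension, there is a list $s^*=(h_i,s_i)_{i<\ell}$ from $G$ that represents all of these colors. Partition the tuples $x\leq a$ by the value of $\tau^*(x,s^*)$, and let $C$ be one of the classes. For all $(h,s)$ from $G$, the set $\rho(x,h,s)$ is the same for all $x\in C$.

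Suppose that $x_0\in C$ and $\varphi(x_0,y_0)$. Choose $h\in G$ with $h\geq a,y_0$, and choose $s\in G^n$ as in the definition of coarseness of $\varphi$, for the bound $h$. For each $x\in C$ there is a least $y\leq h$ with $\tau(x,y,s)=\tau(x_0,y_0,s)$, and $\varphi(x,y)$ holds for this $y$. So $\exists y\,\varphi(x,y)$ holds throughout $C$, as witnessed by a finite function. This proves both assertions.
\end{proof}

\begin{prop}\label{artcons}
$\WKL+\ART$ is $\Pi^1_1$-conservative over $\RCA+\PFC$.
\end{prop}

\begin{proof}
Suppose that $(M,S)$ satisfies $\PFC$ and a sentence
\[
\sigma\equiv\forall x_1\,\exists y_1\cdots\forall x_p\,\exists y_p\,\theta(A,\bar x,\bar y),
\]
where $A\in S$ and $\theta$ is bounded. It suffices to find a model of $\WKL+\ART$ in which $\sigma$ holds of some set.

A \emph{position} is a sequence $q=(x_1,y_1,\dots,x_i,y_i)$ with $i\leq p$. It is \emph{complete} if $i=p$, and \emph{winning} if the rest of $\sigma$ holds of it in $M$. A \emph{state} is a finite set of positions that contains the empty one and whose complete members satisfy $\theta$. A state is winning if all of its members are. A state \emph{answers} $(q,x)$ if it contains $q^\frown(x,y)$ for some $y$.

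Apply $\PFC$ to the formula ``if $q$ is an incomplete winning position, then $q^\frown(x,y)$ is winning''. We obtain an $L$ with the following property. For every winning state $D$ and every $v$, the pairs $(q,x)$ with $q\in D$ incomplete and $x\leq v$ can be split into $L$ finite pieces (some possibly empty) such that each piece is answered by a single winning state containing $D$.

A \emph{labeled tree} is a level tree in which rigid and nonrigid depths alternate, together with a state $D_v$ for each node $v$, subject to three conditions. The code of $D_v$ is at most $v$. If $v\preceq u$ then $D_v\subseteq D_u$. If $v$ is rigid, $q\in D_v$ is incomplete, and $x\leq v$, then $(q,x)$ is answered by the label of some child of $v$.

Fix a standard $t$. We claim that for every standard $h$ and every winning state $D$, there are $t$-wide labeled trees of height $2h$ beyond every number whose root has label $D$ and is rigid if $h>0$. The case $h=0$ is clear, so assume the claim for $h$. Choose a large root $v\geq L$, and split the pairs for $D$ and $v$ into pieces as above. For each piece and each number, there is a $t$-wide labeled tree of height $2h+1$ beyond that number whose root is nonrigid and has a label that contains $D$ and answers the piece. To build it, take a winning such label $D'$ and a root $u$, and use $\IS1$ to find $R^t(u)$ successive trees of height $2h$ with root label $D'$. The existence of this tree is a $\Sigma^0_1$ statement, since it does not mention winning. So a second use of $\IS1$ gives $L$ successive such trees, one for each piece, which proves the claim.

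By overspill, there is a wide labeled tree $T^0$ of nonstandard height $m$ whose root exceeds $m$ and $L$. Build a sequence $T^i$ by taking steps for finite sets and applying Lemma~\ref{shape}, as before. Whenever we need a rigid or a nonrigid root, we can obtain one by passing to the cone of a child. In addition, attend infinitely often to each pair $(q,x)$ as follows. Move to a rigid root $v$. If $q\in D_v$ is incomplete and $x\leq v$, pass to the cone of a child whose label answers $(q,x)$.

The resulting model satisfies $\WKL$, and satisfies $\ART$ with $\ell=d(n,m,L)$. The union of the labels of the roots is a set of positions in $J$. It contains the empty position, its complete members satisfy $\theta$, and it answers $(q,x)$ for each of its incomplete members $q$ and each $x\in J$. Hence $\sigma$ holds of $A\cap J$ in $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{art}]
The last proof used $\PFC$ only for a formula with the same parameters as $\sigma$. So the two propositions also give the stated axiomatization of the first-order part.

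To make $\BS2$ fail, repeat the construction without labels and with $L=2$. Color each leaf of $T^0$ by the sequence of positions taken by its branch at the rigid depths. There are at most $2^m\in J$ colors. For each color, at some stage move to a rigid root and pass to the child that disagrees with that color. Then each color is bounded in $J$, while the leaves of $T^0$ are cofinal in $J$. So $\RT^1_{<\infty}$ fails, and hence so does $\BS2$, by~\cite{Hirst}.

Finally, $\PFC$ implies that there is no definable injection of the universe into a number $a$, since $[0,La]$ would then be a union of $L$ finite sets of size at most $a$. The $\Sigma_{j+1}$-definable elements of a model of Peano Arithmetic form a model of $\mathsf I\Sigma_j$~\cite[Theorem IV.1.33]{HP}. If this model is nonstandard, then sending each element to its least $\Sigma_{j+1}$ definition is such an injection.
\end{proof}

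\section{The three exceptional cases}\label{excsec}

It remains to prove analogs of Corollary~\ref{fubini} for the larger trees provided by $\IS2$ and $\IS3$. These are trees whose branches are themselves the sets of leaves of trees. There are no rigid nodes in this section.

\begin{defn}
A \emph{$0$-tower} is a nonempty finite set $B$ with $|B|\leq\min B$, and its \emph{points} are its elements. A \emph{$(j+1)$-tower} is a tree $T$ together with, for each leaf $x$, a $j$-tower $B_x$ whose points are exactly the inner nodes below $x$. Its points are the leaves of $T$.

A \emph{subtower} of a $0$-tower is a nonempty subset. A subtower of a $(j+1)$-tower is a $(j+1)$-tower consisting of a subtree and subtowers of the $B_x$. A tower is \emph{$t$-wide} if all the trees in it are $t$-wide and all the $0$-towers in it have at least $t$ elements, and \emph{wide} if this holds for a nonstandard $t$.
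\end{defn}

A wide tower has a wide subtower omitting any given point: for a tree, discard the cone of one child of the root. For a point $v$ of a tower, $v^+$ is the next point. For a node $u$ of a tree, $u^*$ is the least node right of $u$. The \emph{frontier} $\Fr(u)$ is the set of nodes right of $u$ whose parents are below $u$. Each node right of $u$ lies in the cone of exactly one member of $\Fr(u)$, and $|\Fr(u)|\leq u^2$ by condition (ii).

We use two conventions. First, we identify a child of $v$ in a subtree with the child of $v$ below it in the original tree, since their cones contain the same nodes of the subtree. Second, in each lemma the constants implicit in the word ``small'' in the conclusion depend only on those in the hypothesis and on standard parameters. So we can apply a lemma to all the $B_x$ at once, choosing for each $x$ the widest tower with the required property. The least of these widths is nonstandard.

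\begin{lem}\label{tools}
Let $T$ be a wide tree.
\begin{enumerate}[\rm (a)]
\item Suppose that for each node $v$ we color the leaves of $T_v$ with a $v$-small number of colors. Then there is a wide pruning on which each of these colorings is constant.
\item Let $p$ be standard, and suppose that for each $v$ we color the sets of at most $p$ children of $v$ with a $v$-small number of colors. Then there is a wide pruning on which each of these colorings depends only on size.
\item Suppose that for each leaf $x$ we have a wide $j$-tower $B'_x$ whose points are inner nodes below $x$. Then some subtree of $T$, together with the $B'_x$, is a wide $(j+1)$-tower.
\item If $T$ is a wide tower, then it has a subtower $T'$ that is $t$-wide for a nonstandard $t$ such that each leaf $x$ of $T'$ is followed by at least $R^t(x)$ leaves of $T$ before the next node of $T'$, if any.
\end{enumerate}
\end{lem}

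\begin{proof}
Part (b) is immediate from the choice of $R$. For (a), work from the leaves to the root, making the colorings of all $v'\preceq v$ constant on $T_v$. Once this has been done for the children of $v$, each child carries one of a $v$-small number of lists of colors, and we apply the pigeonhole principle.

For (c), use (a) to arrange that whether $v$ is a point of $B'_x$ does not depend on the leaf $x$ above $v$. For each inner node that is not such a point, discard the cones of all but one of its children, and delete the node.

For (d), omit the last point of each $B_x$ and apply (c). In the resulting subtower, each leaf $y$ has lost its original parent $w(y)$. By closure under meets, $y$ is the only remaining node in $T_{w(y)}$. Now keep, at each inner node, only the children in odd positions other than the last. Each surviving leaf $x$ is immediately followed by a discarded sibling. If $y$ is a leaf in the cone of that sibling, then $T_{w(y)}$ lies between $x$ and the next surviving node. It has at least $R^t(w(y))\geq R^t(x)$ leaves, where $t$ is the width of the new subtower.
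\end{proof}

We refer to these facts as (a)--(d). Note that (d) gives $x^+<x^*$ for each leaf $x$ of $T'$, where $x^+$ is computed in $T$ and $x^*$ in $T'$.

\begin{lem}\label{exist}
If $j\geq1$ and $(M,S)\vDash\IS j$, then every infinite $X\in S$ contains a wide $j$-tower.
\end{lem}

\begin{proof}
The level trees found in Section~\ref{treesec} give the case $j=1$. Assume the lemma for $j$, suppose that $(M,S)\vDash\IS{j+1}$, and fix a standard $t$. Process the elements of $X$ in order. The first is the root. Each later one becomes the next child of the deepest inner node $v$ that has fewer than $2R^t(v)$ children. A node is declared to be a leaf if the set of its proper ancestors contains a $t$-wide $j$-tower, and is declared to be inner otherwise.

Suppose that the process never stops. Let $P$ be the $\Pi^0_1$ set of nodes $v$ such that all later elements of $X$ are above $v$. It is a chain containing the root. The last child of a member of $P$ is in $P$, so $P$ has no greatest element, and is infinite by $\IS1$. By the inductive hypothesis in $(M,S^+)$, the set $P$ contains a $t$-wide $j$-tower. Any member of $P$ beyond this tower would have been declared a leaf, a contradiction.

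So the process stops. Discarding the first half of the children of each inner node ensures condition (ii). We obtain a $t$-wide tree each of whose branches contains a $t$-wide $j$-tower. Now apply overspill and (c).
\end{proof}

The \emph{skeleton} of a set of leaves $x_1<\dots<x_p$ is $(x_1\wedge x_2,\dots,x_{p-1}\wedge x_p)$. The main step is to make colors depend only on skeletons. We prove this together with two auxiliary statements.

\begin{lem}\label{skeleton}
Let $T$ be a wide $j$-tower with $j\geq1$. Then $(\alpha_p)$ holds for $p\leq4$, and $(\beta_p)$ and $(\gamma_p)$ hold for $p\leq3$.
\begin{itemize}
\item[$(\alpha_p)$] Let $f$ be defined on the sets $s$ of leaves with $2\leq|s|\leq p$, and let $f(s)$ be $(\bigwedge s)$-small. Then $f(s)$ depends only on the skeleton of $s$ on some wide subtower.
\item[$(\beta_p)$] For each nonroot $u$, let $c_u$ color the nonempty sets of at most $p$ leaves of $T_u$ with a $u$-small number of colors. Then there is a wide subtower on which $c_u$ takes a $v$-small number of values whenever $v$ is in the subtower and $u$ is a child of $v$ in $T$.
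\item[$(\gamma_p)$] For each $u$, let $c_u$ color the sets of at most $p$ leaves right of $u$ with a $u^*$-small number of colors. Then there is a wide subtower on which $c_u$ takes a $u$-small number of values for each of its nodes $u$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $j$, and within it induction on $p$. The statements $(\alpha_1)$ and $(\gamma_0)$ are trivial. In the lists below, undefined entries receive a special value. We first note the following fact about a wide $(j-1)$-tower.
\begin{quote}
$(\dagger)$ If for each point $v$ we color the sets of at most two later points with a $v^+$-small number of colors, then there is a wide subtower on which the coloring for each remaining $v$ takes a $v$-small number of values.
\end{quote}
This is trivial for a $0$-tower, which has at most $v$ points. Otherwise it follows from (d) and $(\gamma_2)$ for $j-1$.

\emph{From $(\alpha_p)$ to $(\beta_p)$, for $p\leq3$.} Use (a) to make each $c_u$ constant on singletons. Then apply $(\alpha_p)$ to $s\mapsto(c_u(s))_{u\preceq\bigwedge s}$, so that $c_u(s)$ depends only on the skeleton of $s$. As $|s|\leq3$, this skeleton has at most two nodes, and they lie below a single leaf of $s$.

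Fix a leaf $x$ and a point $v$ of $B_x$, and let $u$ be the child of $v$ on the way to $x$. Color each set of one or two later points of $B_x$ by the list of the values of $c_u$ on the skeletons formed from these points. By $(\dagger)$, we obtain subtowers $B'_x$ on which a $v$-small number of lists occur for each point $v$. The set of lists that occur is coded by a $u$-small number, so by (a) we can make it independent of the leaf $x$ above $u$. Now apply (c). Every value of $c_u$ on a remaining set of two or three leaves is an entry of one of these lists.

\emph{From $(\beta_p)$ and $(\gamma_{p-1})$ to $(\gamma_p)$.} For each nonroot $w$, color the sets $s''$ of leaves of $T_w$ by the list of the values $c_u(s'\cup s'')$, for all $u$ left of $w$ and all sets $s'$ of leaves left of $w$. Since $u^*\leq w$, the number of colors is $w$-small. Apply $(\beta_p)$.

In the resulting subtower, the parent of each $w\in\Fr(u)$ is less than $u$, so a $u$-small number of colors occur in the cone of $w$. Choose a representative for each such $w$ and color, obtaining a $u$-small family $\mathcal R_u$. Color each set $s'$ of at most $p-1$ leaves right of $u$ by $(c_u(s'\cup s''))_{s''\in\mathcal R_u}$. The number of colors is $u^*$-small, so we can apply $(\gamma_{p-1})$.

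Any nonempty remaining set right of $u$ has the form $s'\cup s''$, where $s''$ is its intersection with the last of these frontier cones that it meets. Replacing $s''$ by its representative does not change the value of $c_u$. So this value is an entry of the color of $s'$, and the number of possible values is $u$-small.

\emph{From $(\alpha_p)$, $(\beta_p)$, and $(\gamma_p)$ to $(\alpha_{p+1})$.} For each $u$, color the sets $s''$ of at most $p$ leaves right of $u$ by the list of the values $f(s'\cup s'')$, for all nonempty sets $s'$ of leaves less than $u^*$. The number of colors is $u^*$-small, and by $(\gamma_p)$ we may assume that it is $u$-small.

Call two nonempty sets of at most $p$ leaves of $T_u$ \emph{equivalent} if they have the same size and give the same value of $f(s'\cup s\cup s'')$, when substituted for $s$, for all $s'$ left of $u$ and $s''$ right of $u$ with $s'\cup s''\neq\emptyset$. It is enough to test $s''=\emptyset$ and one nonempty $s''$ of each color. The values tested are $u$-small, since the relevant meets are below $u$. So there is a $u$-small number of equivalence classes. By $(\beta_p)$, we may assume that in the cone of each child of $v$ there is a $v$-small number of classes. Number them separately in each of these cones, and let $g_v(s)$ be the number of the class of $s$.

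Let $s$ have meet $v$ and parts $s_1,\dots,s_r$, so that $r\geq2$. Then $f(s)$ depends only on the children of $v$ involved and on $g_v(s_1),\dots,g_v(s_r)$. By (b), applied to the tables of these values, we may assume that it depends only on $v$ and $g_v(s_1),\dots,g_v(s_r)$. Finally, use (a) to make each $g_v$ constant on singletons, and apply $(\alpha_p)$ to $s\mapsto(g_v(s))_{v\prec\bigwedge s}$. The skeleton of $s$ determines $v$ and the skeletons of the parts of $s$, and hence now determines $f(s)$.
\end{proof}

A set of leaves is \emph{binary} if its skeleton has no repeated entry. In the rest of this section, the given colorings have standardly many colors.

\begin{lem}\label{triples}
Let $T$ be a wide $j$-tower.
\begin{enumerate}[\rm (1)]
\item Every coloring of the points, or of the pairs of points, is constant on a wide subtower.
\item If $j\geq1$, then for every coloring of the triples of points there is a wide subtower on which the color of a binary triple depends only on which entry of its skeleton is lower.
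\end{enumerate}
\end{lem}

\begin{proof}
For $j=0$, part (1) is the finite Ramsey theorem. For $j\geq1$, the case of points follows from (a). By $(\alpha_2)$, we may assume that the color of a pair depends only on its meet, so we have a coloring of the points of each $B_x$. Make it constant on a wide subtower of each $B_x$, use (a) to make the constant independent of $x$, and apply (c).

For part (2), use $(\alpha_3)$. Each pair of points of $B_x$ then receives two colors, one for each order in which it can occur as a skeleton. Apply part (1) to each $B_x$, and finish with (a) and (c) as before.
\end{proof}

\begin{lem}\label{binary}
Let $T$ be a wide $j$-tower with $j\geq2$. There is a wide $j$-tower whose nodes are nodes of $T$, whose leaves are leaves of $T$, and all of whose sets of leaves are binary in the sense of $T$.
\end{lem}

\begin{proof}
Apply (d) to each $B_x$, obtaining $B'_x$ and a common nonstandard $t$. By (a), we may assume that whether $v$ is a point of $B'_x$ does not depend on $x$. Call such nodes marked. Now keep only two children of each inner node, so that all sets of leaves become binary.

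Take a minimal marked node, and consider it together with the marked nodes and leaves above it, in the induced order. On each branch through a marked node $v$, the next $R^t(v)$ nodes are inner and unmarked. So $v$ has at least $2^{R^t(v)}\geq2R^t(v)$ children in the induced order. Keep the last $R^t(v)$ of the first $2R^t(v)$, which ensures condition (ii). The result, together with the $B'_x$, is a wide $j$-tower.
\end{proof}

These two lemmas show that every coloring of the triples of points of a wide $2$-tower takes at most two values on a smaller wide $2$-tower. For quadruples, the count matches the lower bound $4\cdot2+3$ of Section~\ref{lowersec}.

\begin{lem}\label{eleven}
For every coloring of the quadruples of points of a wide $3$-tower $T$, there is a wide $3$-tower on a subtree of $T$ whose binary quadruples receive at most $11$ colors.
\end{lem}

\begin{proof}
By $(\alpha_4)$, we may assume that the color depends only on the skeleton. If the middle entry of a binary skeleton is not the lowest, then the three entries lie on a branch, in one of four orders. Otherwise, the skeleton is $(\lambda,\lambda\wedge\rho,\rho)$ with $\lambda$ left of $\rho$, and we write $c(\lambda,\rho)$ for its color.

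For points $v<\rho$ of $B_x$, let the \emph{slot} $\slot(v,\rho)<v^2$ be the position in $\Fr(v)$ of the node whose cone contains $\rho$, computed in the tree $B_x$. By (a), we may assume that slots do not depend on the leaf $x$ above $\rho$. We keep these numbers fixed from now on. In any subtower of $B_x$, two points after $v$ have the same slot if and only if they lie in the same frontier cone of $v$.

Suppose that for each nonroot $u$ in $T$ we have a coloring $c_u$ of the inner nodes of $T_u$ with a $u$-small number of colors. We claim that on some wide subtower, for each child $u$ of a remaining node $v$, the color $c_u(\rho)$ depends only on $u$ and $\slot(v,\rho)$. Apply (d) to each $B_x$. Then, for each remaining point $v$ and each $w\in\Fr(v)$, the number of colors of $c_{v^+}$ is $w$-small, where $v^+$ is the child of $v$ on the way to $x$. By (a) in $B_x$, we can make all of these colorings constant on the cone of $w$. The resulting table from slots to colors is coded by a $v^+$-small number. So by (a) in $T$ we can make it independent of the leaf $x$ above $v^+$, and then (c) proves the claim.

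Apply the claim with $c_u(\rho)$ equal to the list of the values $c(\lambda,\rho)$ for $\lambda$ left of $u$. If $v=\lambda\wedge\rho$, then $c(\lambda,\rho)$ now depends only on $\lambda$, the child of $v$ on the way to $\rho$, and $\slot(v,\rho)$. Apply the claim again with $c_u(\lambda)$ equal to the table of these values, over all later siblings of $u$ and all slots. Then $c(\lambda,\rho)$ depends only on the two children of $v$ involved and the two slots. By (b), we may assume that there are functions $h_v$, taking values among the given colors, such that
\[
c(\lambda,\rho)=h_v(\slot(v,\lambda),\slot(v,\rho))\quad\text{for }v=\lambda\wedge\rho.
\]

Now work in a single $B_x$. Color a pair of points $v<\rho$ by $h_v(i,i)$, where $i=\slot(v,\rho)$. Color a triple of points $v<\lambda<\rho$ by the colors of the four skeletons of $T$ formed from it, together with $h_v(i,i')$ and $h_v(i',i)$, where $i=\slot(v,\lambda)$ and $i'=\slot(v,\rho)$. By Lemmas~\ref{triples} and~\ref{binary}, there is a wide $2$-tower $B'_x$ in which all pairs have the same color, all triples are binary in $B_x$, and the color of a triple depends only on which of its two meets in $B_x$ is lower.

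The skeletons formed from three points of $B'_x$ thus have at most $8$ colors. If $i\neq i'$, then in $B_x$ we have $\lambda\wedge\rho=v\wedge\rho\preceq v\wedge\lambda$, so it is always the second meet that is lower. Say that a slot is \emph{used at $v$} if it is $\slot(v,\rho)$ for points $v<\rho$ of $B'_x$. Then the functions $h_v$ take at most $3$ values in total on pairs of used slots.

Use (a) to make these $11$ colors independent of $x$, and to make the set of slots used at each $v$ independent of the leaf $x$ above $v$. Then apply (c). If $\lambda$ and $\rho$ are incomparable inner nodes of the resulting tower and $v=\lambda\wedge\rho$, then $\slot(v,\lambda)$ and $\slot(v,\rho)$ are both used at $v$ on any one branch through $v$. So $c(\lambda,\rho)$ is one of the $3$ values.
\end{proof}

\begin{proof}[Proof of the upper bounds in parts (2) and (3) of Theorem~\ref{main}]
Let $j$ be $2$ or $3$, and suppose that a $\forall\Pi^0_3$ sentence fails in a countable nonstandard model of $\RCA+\IS j$. Define $X$ as in the proof of part (1), and let $T^0$ be a wide $j$-tower in $X$, by Lemma~\ref{exist}. We build a sequence of wide $j$-towers $T^i$.

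To take a step for a finite set, choose the child $u$ as before, omit the old root from each $B_x$, and apply (c) to the cone of $u$. If $j=2$, treat each coloring of triples with standardly many colors by Lemmas~\ref{triples} and~\ref{binary}. If $j=3$, treat each such coloring of quadruples by Lemmas~\ref{eleven} and~\ref{binary}.

By Lemma~\ref{cut}, we obtain a model of $\WKL$ in which the given sentence fails. For every standard $k$, it satisfies $\RT^3_{k,2}$ if $j=2$, and it satisfies $\RT^4_{k,11}$, and hence $\RT^4_{k,12}$, if $j=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJS} P. A. Cholak, C. G. Jockusch, Jr., and T. A. Slaman, On the strength of Ramsey's theorem for pairs, \emph{J. Symbolic Logic} 66 (2001) 1--55.

\bibitem{CP} P. Cholak and L. Patey, Thin set theorems and cone avoidance, \emph{Trans. Amer. Math. Soc.} 373 (2020) 2743--2773.

\bibitem{CSY} C. T. Chong, T. A. Slaman, and Y. Yang, The inductive strength of Ramsey's Theorem for Pairs, \emph{Adv. Math.} 308 (2017) 121--141.

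\bibitem{DDHMS} F. G. Dorais, D. D. Dzhafarov, J. L. Hirst, J. R. Mileti, and P. Shafer, On uniform relationships between combinatorial problems, \emph{Trans. Amer. Math. Soc.} 368 (2016) 1321--1359.

\bibitem{DHR} D. D. Dzhafarov, D. R. Hirschfeldt, and S. C. Reitzes, Reduction games, provability, and compactness, arXiv:2008.00907.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal, and R. Rado, Partition relations for cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965) 93--196.

\bibitem{HP} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{Hirst} J. L. Hirst, \emph{Combinatorics in Subsystems of Second Order Arithmetic}, PhD thesis, Pennsylvania State University, 1987.

\bibitem{HRSZ} R. H\"olzl, D. Raghavan, F. Stephan, and J. Zhang, Weakly represented families in reverse mathematics, in \emph{Computability and Complexity}, Lecture Notes in Comput. Sci. 10010, Springer, 2017, 160--187.

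\bibitem{Jockusch} C. G. Jockusch, Jr., Ramsey's theorem and recursion theory, \emph{J. Symbolic Logic} 37 (1972) 268--280.

\bibitem{KS} J. Ketonen and R. Solovay, Rapidly growing Ramsey functions, \emph{Ann. of Math.} 113 (1981) 267--314.

\bibitem{KP} L. A. S. Kirby and J. B. Paris, Initial segments of models of Peano's axioms, in \emph{Set Theory and Hierarchy Theory V}, Lecture Notes in Math. 619, Springer, 1977, 211--226.

\bibitem{KY} L. A. Ko{\l}odziejczyk and K. Yokoyama, Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs, arXiv:1807.00616.

\bibitem{LP} Q. Le Hou\'erou and L. Patey, Partition theorems for Ketonen-Solovay largeness: Hardy-like version, arXiv:2602.08778.

\bibitem{LPY} Q. Le Hou\'erou, L. Levy Patey, and K. Yokoyama, $\Pi^0_4$ conservation of Ramsey's theorem for pairs, \emph{J. Lond. Math. Soc.} 113 (2026) e70419; corrected version at arXiv:2404.18974.

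\bibitem{MY} Y. Miyata and K. Yokoyama, Thin set theorem for arbitrarily many colors implies bounding, arXiv:2608.25339.

\bibitem{Montalban} A. Montalb\'an, Open questions in reverse mathematics, \emph{Bull. Symbolic Logic} 17 (2011) 431--454.

\bibitem{Patey} L. Patey, The first-order part of the Ordered Variable Word theorem, arXiv:2610.27643.

\bibitem{PY} L. Patey and K. Yokoyama, The proof-theoretic strength of Ramsey's theorem for pairs and two colors, \emph{Adv. Math.} 330 (2018) 1034--1070.

\bibitem{Simpson} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Wang} W. Wang, Some logically weak Ramseyan theorems, \emph{Adv. Math.} 261 (2014) 1--25.

\end{thebibliography}

\end{document}
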